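\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[margin=27truemm]{geometry}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\RG}{\mathsf{R}\Gamma}
\newcommand{\RHom}{\mathsf{R}\mathrm{Hom}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\Iw}{\mathrm{Iw}}
\newcommand{\res}{\mathrm{res}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ker}{Ker}
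\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[Higher codimension exact sequences]
{Short proofs of the higher codimension exact sequences in equivariant Iwasawa theory for CM-fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Extending work of Bleher, Chinburg, Greenberg, Kakde, Pappas, Sharifi, and Taylor, Kataoka obtained two exact sequences that describe the quotient of an equivariant Iwasawa algebra by several algebraic $p$-adic $L$-functions.
We give short proofs of both, with no use of determinant functors or reflexive hulls.
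The first sequence comes from an inclusion of two ideals attached to one matrix.
The second is obtained by applying $\Ext$ to the four-term sequence of class field theory.
We also show that a hypothesis used implicitly for the general form of the first sequence cannot be dropped.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

A single $p$-adic $L$-function describes an Iwasawa module only in codimension one, and so says nothing about the size of a pseudo-null module.
Bleher, Chinburg, Greenberg, Kakde, Pappas, Sharifi, and Taylor \cite{BCG1} discovered that, over an imaginary quadratic field, a \emph{pair} of $p$-adic $L$-functions does measure the unramified Iwasawa module when the latter is pseudo-null.
Their theory was carried over to CM-fields in \cite{BCG2} by means of exterior powers, and to supersingular elliptic curves by Lei and Palvannan \cite{LP}.

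Kataoka \cite{Kat1} refined the results of \cite{BCG1} and \cite{BCG2} to exact sequences that remain valid when the Galois group has $p$-torsion, so that the Iwasawa algebra is not normal.
The purpose of this paper is to give simpler proofs of the two main theorems of \cite{Kat1}.
We recall their basic cases in \S\ref{ss:first} and \S\ref{ss:second}, and compare the methods in \S\ref{ss:idea}.

\subsection{The first main theorem}\label{ss:first}

The following setting, which is that of \cite{Kat1}, is fixed throughout.
Let $p$ be an odd prime and $E$ a CM-field of degree $2d$.
Write $S_p$ for the set of primes of $E$ above $p$.
We suppose that $E$ has a CM-type, that is, a set $\cS$ with $S_p = \cS \sqcup \ol{\cS}$, the bar being complex conjugation.
Let $\tilde{E}$ be the compositum of the $\Z_p$-extensions of $E$, and let $K$ be a finite extension of $\tilde{E}(\mu_p)$ that is abelian over $E$.
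Put $G = \Gal(K/E)$ and $\RR = \Z_p[[G]]$.
Let $\Lambda \subset \RR$ be the Iwasawa algebra of an open subgroup of $G$ that has $p$-power index and no $p$-torsion.

Fix a finite set $\Sigma$ of places of $E$ containing $S_p$, the infinite places, and every prime whose ramification index in $K/E$ is divisible by $p$.
Its subset of finite primes is denoted by $\Sigma_f$, and the maximal extension of $K$ unramified outside $\Sigma$ by $K_{\Sigma}$.
For $S \subset \Sigma_f$, let $X_S$ be the Galois group of the maximal abelian pro-$p$ extension of $K$ unramified outside $S$.
For $v \in \Sigma_f$ with decomposition group $G_v \subset G$, put
\[
D_v = H^1(K \otimes_E E_v, \Q_p/\Z_p)^{\vee}, \qquad Z_v = \Z_p[[G/G_v]],
\]
where $\vee$ is the Pontryagin dual.
We write $D_S$ and $Z_S$ for the direct sums over $v \in S$.
As in \cite[Assumption 4.1]{Kat1}, the following is always in force.

\begin{ass}\label{ass:tor}
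The $\RR$-module $X_{\cS}$ is torsion for every CM-type $\cS$.
\end{ass}

Whenever $S \cap S_p$ is a CM-type, one then has an algebraic $p$-adic $L$-function $\LL_S \in \RR$ (Definition \ref{defn:L}).
For an $\RR$-module $M$ we put $M^{\dagger} = M^{\iota}(1)$, where $\iota$ is the inversion of $G$.

\begin{thm}[{\cite[Theorem 1.1]{Kat1}}]\label{thm:A0}
Let $\cS$ be a CM-type, and let $\fq$ be a prime ideal of $\Lambda$ at which $Z_{S_p}$ and $Z_{S_p}^{\dagger}$ vanish.
Then there is an exact sequence
\[
0 \to \left( \frac{(\bigwedge^d X_{\Sigma_f})_{/\tor}}{\bigwedge^d D_{\cS} + \bigwedge^d D_{\ol{\cS}}} \right)_{\fq}
\to \frac{\RR_{\fq}}{(\LL_{\Sigma_f \setminus \cS}, \LL_{\Sigma_f \setminus \ol{\cS}})}
\to \frac{\RR_{\fq}}{\Fitt(H^2_{\Iw}(K_{\Sigma}/K, \Z_p)^{\iota}_{\fq})} \to 0.
\]
\end{thm}

We prove the general form \cite[Theorem 5.3]{Kat1}, for any number of CM-types, as Theorem \ref{thm:A}.
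Our statement of it includes one hypothesis that is not printed in \cite[Theorem 5.3]{Kat1} but is used in its proof.
This hypothesis excludes at most two primes $\fq$ and is automatic in Theorem \ref{thm:A0}.
In \S\ref{ss:example} we show that the general form is false without it.

\subsection{The second main theorem}\label{ss:second}

In rank one neither exterior powers nor localization is needed.

\begin{thm}[{\cite[Theorem 1.2]{Kat1}}]\label{thm:B0}
Assume that $d = 1$, that $\Sigma_f = S_p = \{\fp, \ol{\fp}\}$, and that $X = X_{\emptyset}$ is pseudo-null.
Then there is an exact sequence
\[
\Z_p(1) \to X \to \frac{\RR}{(\LL_{\{\fp\}}, \LL_{\{\ol{\fp}\}})} \to \Ext^2_{\RR}(X, \RR)^{\dagger} \to 0
\]
whose first map has finite image.
\end{thm}

The general form \cite[Theorem 6.1]{Kat1}, in which $d$ and $\Sigma$ are arbitrary, is proved as Theorem \ref{thm:B}.

\subsection{The ideas of the proofs}\label{ss:idea}

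\subsubsection{Earlier methods}

The strategy of \cite{BCG1} and \cite{BCG2} is to map the local and global Iwasawa modules to their reflexive hulls, to compute the cokernels by spectral sequences, and to apply the snake lemma.
It depends on the regularity of $\RR$.
In \cite{Kat1} the reflexive hulls are replaced by determinants of perfect complexes.
For the first theorem, one constructs a map $\Psi_C \colon \bigwedge^l H^1(C) \to \mathrm{Det}^{-1}(C)$ for a general class of complexes, compares the local and global instances along a triangle, and determines their cokernels.
For the second theorem, one needs in addition the spectral sequence description of the reflexive hulls, and their identification with the determinants through exterior power biduals.
Two boundary terms are then controlled by \cite[Proposition 4.1.15]{BCG1} and a biduality for $\Ext^2$.
The later paper \cite{Kat2} applies the same approach to elliptic curves.
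We know of no other proof in the equivariant case.

\subsubsection{The present method}

For the first theorem, the global module is the cokernel of a single $(a+l) \times a$ matrix.
Its $l$-th exterior power modulo torsion is the ideal $I$ of maximal minors.
Appending $l$ columns that come from a local module gives a square matrix, whose determinant is a $p$-adic $L$-function.
If $J$ is the ideal generated by these determinants, the theorem is the sequence
\[
0 \to I/J \to \RR_{\fq}/J \to \RR_{\fq}/I \to 0.
\]

For the second theorem, we start from the other side of the duality.
In the case of Theorem \ref{thm:B0}, class field theory gives
\[
0 \to H \to D_{\fp} \oplus D_{\ol{\fp}} \to X_{S_p} \to X \to 0,
\]
where $H$ is the module of norm-compatible $p$-units.
Let $Q = (D_{\fp} \oplus D_{\ol{\fp}})/H$.
Then $\Ext^1(Q, \RR)^{\dagger}$ has two evident submodules.
One is $\Ext^1(X_{S_p}, \RR)^{\dagger}$, with quotient $\Ext^2(X, \RR)^{\dagger}$.
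The other is $\RR/(\LL_{\{\fp\}}, \LL_{\{\ol{\fp}\}})$.
The theorem amounts to computing their intersection and their sum.
The linear dual of $H$ must be shown to be free, but here a basis is at hand: it is a local coordinate divided by a $p$-adic $L$-function.

The arithmetic input is the same as in the papers above, namely class field theory and the duality theorems in Nekov\'a\v{r}'s form.
The determinant formula in Proposition \ref{prop:minors} occurs in the proof of \cite[Proposition 2.1]{Kat1}, which follows a lemma of Sakamoto.
Versions of Lemmas \ref{lem:decomp}, \ref{lem:twoterm}, and \ref{lem:L} are also in \cite{Kat1}.
We prove all of these here, and no result of \cite{Kat1} is used in the proofs of the main theorems.
The study of Iwasawa modules through their $\Ext$ groups goes back to Jannsen \cite{Jan}.

\subsection{Organization of this paper}

Section \ref{sec:alg} contains one algebraic proposition for each main theorem.
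The arithmetic input is collected in \S\ref{sec:cpx} and \S\ref{sec:L}.
The two theorems are deduced in \S\ref{sec:A} and \S\ref{sec:B}.

\subsection{Notation}

Modules over a noetherian ring $R$ are finitely generated.
We put $E^j(M) = \Ext^j_R(M, R)$ and $M^* = E^0(M)$, with their usual $R$-module structures.
We write $\Fitt(M)$ for the initial Fitting ideal, and $M_{/\tor}$ for the quotient of $M$ by the elements killed by non-zero-divisors.
An exterior power in a denominator stands for its image in the numerator.

A statement holds \emph{in codimension one} if it holds after localization at every prime of height at most one.
A module is pseudo-null if it vanishes in codimension one, and a homomorphism is a pseudo-isomorphism if it is bijective in codimension one.
For a bounded complex $C$ of projective modules, we put $\chi(C) = \sum_j (-1)^{j-1} \rank C^j$.

Let $\Delta$ be the prime-to-$p$ part of $G$ and $\omega$ its Teichm\"uller character.
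The ring $\RR$ is the product of the local rings $\RR^{\psi}$, indexed by the $\Q_p$-conjugacy classes of characters $\psi$ of $\Delta$.
The operation $\dagger$ is the twist by an involution of the ring $\RR$.
It commutes with $E^j$ and interchanges the $\psi$- and $\omega\psi^{-1}$-components.

\section{Two algebraic propositions}\label{sec:alg}

In this section $R$ is a Cohen--Macaulay ring.
Every localization of $\RR$ is an example, as $\RR$ is finite and free over a power series ring over $\Z_p$.
We use two standard facts, which express the equality of grade and height, and the unmixedness theorem \cite[\S\S 16--17]{Mat}.
\begin{itemize}
\item[(CM1)]
If $N$ is pseudo-null, then $E^0(N) = E^1(N) = 0$.
Hence a pseudo-isomorphism induces an isomorphism of linear duals.
\item[(CM2)]
If $L$ is a non-zero-divisor, an ideal that is contained in $(L)$ in codimension one is contained in $(L)$.
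\end{itemize}

\subsection{Exterior powers and minors}

\begin{prop}\label{prop:minors}
Let $M$ be the cokernel of a matrix $\alpha \colon R^a \to R^{a+l}$, and let $I = \Fitt(\Coker \alpha^*)$ be the ideal of its $a \times a$ minors.
For $1 \le i \le n$, where $n \ge 1$, let $f_i \colon R^l \to M$ be a homomorphism and $L_i$ a non-zero-divisor such that $\Fitt(\Coker f_i) = (L_i)$ in codimension one.
Then there is an isomorphism $(\bigwedge^l M)_{/\tor} \simeq I$ that carries the image of $\bigwedge^l f_i$ onto $(L_i)$ for every $i$.
\end{prop}

\begin{proof}
The alternating form $(y_1, \dots, y_l) \mapsto \det(\alpha \,|\, y_1 \cdots y_l)$ on $R^{a+l}$ vanishes when some $y_j$ lies in the image of $\alpha$.
It therefore defines a map $\delta \colon \bigwedge^l M \to R$.
Taking standard basis vectors for the $y_j$, we see that the image of $\delta$ is $I$.

Lift $f_i$ to a matrix $\beta_i \colon R^l \to R^{a+l}$.
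Then $\delta \circ \bigwedge^l f_i \colon R \to R$ is multiplication by $\det(\alpha \,|\, \beta_i)$, and this element generates $\Fitt(\Coker f_i)$.
By (CM2) it equals $u_i L_i$ for some $u_i \in R$.
No prime of height at most one contains $u_i$, so $u_i$ is a unit by the principal ideal theorem.

After inverting $L_1$, the map $f_1$ is surjective and $\delta \circ \bigwedge^l f_1$ is bijective, so $\delta$ is injective.
Thus $\Ker \delta$ is torsion.
It is the whole torsion submodule because $R$ is torsion-free.
\end{proof}

\subsection{The dual of a four-term sequence}

\begin{prop}\label{prop:four}
Let
\[
0 \to H \to D_1 \oplus D_2 \to M \to N \to 0
\]
be an exact sequence with $N$ pseudo-null and $E^2(M) = 0$, and let $L_1, L_2$ be non-zero-divisors.
Suppose the following for $i = 1, 2$.
\begin{itemize}
\item[(a)] There is a pseudo-isomorphism $\phi_i \colon D_i \to R$.
\item[(b)] The map $H \to D_i$ is injective, and $\Fitt(D_i/H) = (L_i)$ in codimension one.
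\end{itemize}
Let $\rho \colon E^1(M) \to E^1(D_1 \oplus D_2)$ be the induced map.
Then there is an exact sequence
\[
0 \to \Ker \rho \to R/(L_1, L_2) \to E^2(N) \to \Coker \rho.
\]
\end{prop}

\begin{proof}
In codimension one, $\phi_i|_H$ is injective with image $(L_i)$.
By (CM2) we can write $\phi_i|_H = L_i e_i$, and then $e_i \colon H \to R$ is a pseudo-isomorphism.
By (CM1), $\phi_i$ is a basis of $D_i^*$, and each of $e_1, e_2$ is a basis of $H^*$.
So, with $D = D_1 \oplus D_2$, the cokernel of $D^* \to H^*$ is isomorphic to $R/(L_1, L_2)$.

Put $Q = D/H$.
Since $E^1(N) = E^2(M) = 0$, the long exact sequences of $\Ext$ give
\begin{gather*}
0 \to R/(L_1, L_2) \to E^1(Q) \to E^1(D), \\
0 \to E^1(M) \to E^1(Q) \to E^2(N) \to 0.
\end{gather*}
Thus $R/(L_1, L_2)$ and $E^1(M)$ are submodules of $E^1(Q)$.
By the first line, their intersection is $\Ker \rho$ and the quotient of $E^1(Q)$ by their sum embeds in $\Coker \rho$.
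By the second line, this intersection and this quotient are the kernel and the cokernel of $R/(L_1, L_2) \to E^2(N)$.
\end{proof}

\section{Facts on arithmetic complexes}\label{sec:cpx}

For $S \subset \Sigma_f$, put $S^{\perp} = \Sigma_f \setminus S$, and let $Z_S^0$ be the kernel of the augmentation $Z_S \to \Z_p$; in particular $Z_{\emptyset}^0 = 0$.
For $\fp \in S_p$, put $\deg \fp = [E_{\fp} : \Q_p]$.

\subsection{Decomposition groups}

For $\fp \in S_p$, the group $G_{\fp}$ has $\Z_p$-rank $\deg \fp + 1$, and the residue degree of $\fp$ in $K/E$ is divisible by $p^{\infty}$ \cite[Lemma 3.1]{BCG2}.
The latter is also true at the other finite primes, as $\mu_{p^{\infty}} \subset K$.
So ``unramified'' may be replaced by ``totally split'' in the definition of $X_S$.
This means that
\begin{equation}\label{eq:XD}
X_S = \Coker(D_T \to X_{S \cup T})
\end{equation}
for disjoint $S, T \subset \Sigma_f$.
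We also see that every $Z_v$ is torsion, and that $Z_{\fp}$ is pseudo-null for $\fp \in S_p$.

\begin{lem}\label{lem:decomp}
\begin{itemize}
\item[(1)] If $v \nmid p$, then $D_v \simeq Z_v^{\dagger}$.
\item[(2)] If $\fp \in S_p$ has degree one, then $\pd_{\RR} Z_{\fp} \le 2$, and for each $\psi$ at least one of $(Z_{\fp})^{\psi}$ and $(Z_{\fp}^{\dagger})^{\psi}$ is zero.
\end{itemize}
\end{lem}

\begin{proof}
(1) At a prime of $K$ above $v$, the maximal pro-$p$ quotient of the local Galois group is its tame inertia group $\Z_p(1)$.
Inducing from $G_v$ to $G$ gives $D_v \simeq Z_v(1) \simeq Z_v^{\dagger}$.

(2) The pro-$p$ part of $G_{\fp}$ has rank two and is a quotient of the pro-$p$ completion $\Z_p^2$ of $\Q_p^{\times}$.
Hence $G_{\fp} \simeq \Z_p^2 \times \Delta_{\fp}$ with $\Delta_{\fp} \subset \Delta$, and a Koszul resolution gives $\pd_{\RR} Z_{\fp} \le 2$.
The group $\Delta_{\fp}$ acts trivially on $Z_{\fp}$ and through $\omega$ on $Z_{\fp}^{\dagger}$.
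These characters differ because $\mu_p \not\subset \Q_p$.
\end{proof}

\subsection{Cohomology and duality}

Put $C_v^{\loc} = \RG_{\Iw}(K \otimes_E E_v, \Z_p(1))$ and $C_S^{\loc} = \bigoplus_{v \in S} C_v^{\loc}$.
For $S \subset \Sigma_f$, define
\[
C_S = \mathrm{Cone}\big(\RG_{\Iw}(K_{\Sigma}/K, \Z_p(1)) \to C_S^{\loc}\big)[-1].
\]
This is the complex $C_{\Sigma, S}$ of \cite{Kat1}.
For disjoint $S, T \subset \Sigma_f$, there is a triangle
\begin{equation}\label{eq:tri}
C_T^{\loc}[-1] \xrightarrow{\partial} C_{S \cup T} \to C_S \xrightarrow{\res} C_T^{\loc}.
\end{equation}

We quote three standard facts.
The condition on $\Sigma$ is what makes them applicable: it says that $K$ is unramified outside $\Sigma$ over the maximal subextension of $K/E$ of degree prime to $p$.

\smallskip
\noindent
(F1) \emph{Finiteness} (\cite[Proposition 4.2.9]{Nek}, \cite[(7.3.1)]{NSW}).
The complexes $C_v^{\loc}$ and $C_S$ are perfect over $\RR$, and $\chi(C_{\fp}^{\loc}) = \deg \fp$ for $\fp \in S_p$.

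\smallskip
\noindent
(F2) \emph{Class field theory} (local duality and the Poitou--Tate sequence \cite[(7.2.6), (8.6.10)]{NSW}; cf.\ \cite[\S 2]{BCG2}).
The cohomology of $C_v^{\loc}$ is $D_v$ in degree $1$, $Z_v$ in degree $2$, and zero elsewhere.
That of $C_S$ lies in degrees $1, 2, 3$.
The group $H^3(C_S)$ is $\Z_p$ if $S = \Sigma_f$ and zero otherwise.
Restriction to the primes of $S^{\perp}$ gives an exact sequence
\begin{equation}\label{eq:H2}
0 \to X_S \to H^2(C_S) \to Z_{S^{\perp}}^0 \to 0,
\end{equation}
and $\partial$ induces, up to sign, the natural map $D_T \to X_{S \cup T}$.

\smallskip
\noindent
(F3) \emph{Duality} (\cite[Theorems 5.2.6 and 6.3.4, \S 8.5]{Nek}; cf.\ the proof of \cite[Proposition 2.1]{BCG2}).
Put $\DD(-) = \RHom_{\RR}(-, \RR)[-3]$.
Cup products give isomorphisms
\[
C_S \simeq \DD(C_{S^{\perp}}^{\dagger}), \qquad C_v^{\loc} \simeq \DD(C_v^{\loc, \dagger}[-1]).
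\]
For $T \subset S^{\perp}$, they identify $\res \colon C_S \to C_T^{\loc}$, up to sign, with the dual of $\partial \colon C_T^{\loc, \dagger}[-1] \to C_{S^{\perp}}^{\dagger}$.

\smallskip
The last assertion is visible on cochains.
The cup product of $(x, (y_v)_{v \in S})$ and $(x', (y'_v)_{v \in S^{\perp}})$ is the compactly supported cochain
\[
\big(x \cup x', \ (y_v \cup \res_v x')_{v \in S}, \ (\pm \res_v x \cup y'_v)_{v \in S^{\perp}}\big),
\]
and for $x' = 0$ only the local products $\res_v x \cup y'_v$ remain.

\subsection{Two-term representatives}

If $R$ is a localization of $\RR$, the subscript $R$ denotes base change to $R$, performed after $\dagger$ when both occur.

\begin{lem}\label{lem:twoterm}
Let $R$ be a semi-local localization of $\RR$.
\begin{itemize}
\item[(1)]
Let $\emptyset \ne S \subset \Sigma_f$, and assume $(\Z_p)_R = 0$ if $S = \Sigma_f$.
Then $(C_S)_R$ is represented by a complex $[P^1 \xrightarrow{\alpha} P^2]$ of projective modules in degrees $1, 2$, and $H^2(C_{S^{\perp}})^{\dagger}_R \simeq \Coker \alpha^*$.
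\item[(2)]
Let $\fp \in S_p$.
If $(Z_{\fp}^{\dagger})_R = 0$ and $\pd_R (Z_{\fp})_R \le 2$, then $(D_{\fp})_R$ is free of rank $\deg \fp$.
Likewise, if $(Z_{\fp})_R = 0$ and $\pd_R (Z_{\fp}^{\dagger})_R \le 2$, then $(D_{\fp}^{\dagger})_R$ is free of rank $\deg \fp$.
\end{itemize}
\end{lem}

\begin{proof}
If the top cohomology of a bounded complex of projective modules vanishes, the last differential splits and the top term can be removed.
The same applies to the dual complex.
So a perfect complex $C$ is represented in degrees $1, 2$ as soon as $C$ and $\DD(C)$ have no cohomology above degree $2$.
By (F2) and (F3), this holds for $(C_S)_R$, and (1) follows.

It also holds for $(C_{\fp}^{\loc})_R$ if $(Z_{\fp}^{\dagger})_R = 0$.
We then get an exact sequence
\[
0 \to (D_{\fp})_R \to P^1 \to P^2 \to (Z_{\fp})_R \to 0
\]
with $P^1, P^2$ projective.
If $\pd_R (Z_{\fp})_R \le 2$, then $(D_{\fp})_R$ is projective.
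It has constant rank $\deg \fp$ by (F1), so it is free.
The other half of (2) follows by applying $\dagger$.
\end{proof}

\section{Algebraic $p$-adic $L$-functions}\label{sec:L}

\begin{lem}\label{lem:L}
Let $S \subset \Sigma_f$ be such that $S \cap S_p$ is a CM-type.
Then $\chi(C_S) = 0$, $H^1(C_S) = 0$, and
\[
\Fitt(H^2(C_S)) = \Fitt(H^2(C_{S^{\perp}})^{\dagger})
\]
is a principal ideal generated by a non-zero-divisor.
\end{lem}

\begin{proof}
The set $S^{\perp} \cap S_p$ is also a CM-type.
Hence $X_S$ and $X_{S^{\perp}}$ are torsion, by Assumption \ref{ass:tor}, \eqref{eq:XD}, and Lemma \ref{lem:decomp}(1).
By \eqref{eq:H2}, so are $H^2(C_S)$ and $H^2(C_{S^{\perp}})$.
Apply Lemma \ref{lem:twoterm}(1) over each local factor of $\RR$.
Both $\alpha$ and $\alpha^*$ have torsion cokernel, so $\alpha$ is a square matrix and $\det \alpha$ is a non-zero-divisor.
This determinant generates both Fitting ideals.
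\end{proof}

\begin{defn}\label{defn:L}
For $S$ as in Lemma \ref{lem:L}, let $\LL_S$ be a generator of $\Fitt(H^2(C_S))$.
Up to a unit, it is the element $\LL^{\mathrm{alg}}_{\Sigma, S}$ of \cite{Kat1}.
\end{defn}

We also record what happens at the trivial character.
Let $\fa \subset \RR$ be the augmentation ideal, a prime with residue field $\Q_p$.

\begin{lem}\label{lem:aug}
If $d \le 2$, then $(C_{\emptyset}^{\dagger})_{\fa}$ is represented by a complex $[\RR_{\fa} \to \RR_{\fa}^{d+1}]$ in degrees $0, 1$.
In particular, $H^2(C_{\emptyset})^{\dagger}$ vanishes at $\fa$.
\end{lem}

\begin{proof}
By Shapiro's lemma, $C_{\emptyset}^{\dagger} \simeq \RG(K_{\Sigma}/E, \RR)$ for the tautological Galois action on $\RR$.
Its derived fiber at $\fa$ is $\RG(K_{\Sigma}/E, \Q_p)$.
So the terms of a minimal free representative have ranks $h^j = \dim H^j(K_{\Sigma}/E, \Q_p)$, for $0 \le j \le 2$.
We have $h^0 = 1$, and $h^1 = d+1$ since Leopoldt's conjecture is trivial for unit rank at most one.
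Lemma \ref{lem:L} and \eqref{eq:tri} give $\chi(C_{\emptyset}) = \chi(C_{\cS}^{\loc}) = d$ for a CM-type $\cS$.
Hence $h^2 = 0$.
\end{proof}

\section{The first main theorem}\label{sec:A}

\subsection{Families of CM-types}\label{ss:types}

Fix a set $\VV$ with $S_p \subset \VV \subset \Sigma_f$, and distinct CM-types $\cS_1, \dots, \cS_n$ with $n \ge 2$.
The superscript $c$ denotes the complement in $S_p$.
Following \cite[\S 5.1]{Kat1}, we put
\[
\UU = \bigcup_{i=1}^n \cS_i, \qquad \TT_i = \UU \setminus \cS_i, \qquad
l = \sum_{\fp \in \TT_i} \deg \fp, \qquad L_i = \LL_{\VV \setminus \cS_i^c}.
\]
The integer $l$ is independent of $i$, because the degrees in any CM-type add up to $d$.

\subsection{Statement and proof}

\begin{thm}\label{thm:A}
Put $S = \VV \setminus \UU^c$, so that $S^{\perp} = (\Sigma_f \setminus \VV) \cup \UU^c$.
Let $\fq$ be a prime ideal of $\Lambda$ satisfying the following.
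\begin{itemize}
\item[(i)] $\pd_{\RR_{\fq}} (Z_{\fp})_{\fq} \le 2$ and $(Z_{\fp}^{\dagger})_{\fq} = 0$ for all $\fp \in \bigcup_i \TT_i$.
\item[(ii)] If $S = \Sigma_f$, then $(\Z_p)_{\fq} = 0$.
\end{itemize}
Then there is an exact sequence
\begin{equation}\label{eq:A}
0 \to \left( \frac{(\bigwedge^l H^2(C_S))_{/\tor}}{\sum_{i=1}^n \bigwedge^l D_{\TT_i}} \right)_{\fq}
\to \frac{\RR_{\fq}}{(L_1, \dots, L_n)}
\to \frac{\RR_{\fq}}{\Fitt(H^2(C_{S^{\perp}})^{\dagger}_{\fq})} \to 0.
\end{equation}
\end{thm}

\begin{proof}
Put $R = \RR_{\fq}$ and $M = H^2(C_S)_{\fq}$.
The ring $R$ is semi-local.
Since torsion over $\RR$ is the same as torsion over $\Lambda$, the operation $(-)_{/\tor}$ commutes with localization at $\fq$.

We have $S \setminus \TT_i = \VV \setminus \cS_i^c$.
By Lemma \ref{lem:L}, the triangle $C_S \to C_{S \setminus \TT_i} \to C_{\TT_i}^{\loc}$ gives $\chi(C_S) = -l$.
It also gives an exact sequence
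\[
(D_{\TT_i})_{\fq} \xrightarrow{f_i} M \to H^2(C_{S \setminus \TT_i})_{\fq} \to (Z_{\TT_i})_{\fq}.
\]
The last term is pseudo-null, so $\Fitt(\Coker f_i) = (L_i)$ in codimension one.
The first term is free of rank $l$, by (i) and Lemma \ref{lem:twoterm}(2).

By (ii) and Lemma \ref{lem:twoterm}(1), $(C_S)_{\fq}$ is represented by $[P^1 \xrightarrow{\alpha} P^2]$.
Adding a projective module to both terms, we may assume $P^1 = R^a$.
Then $P^2$ has constant rank $a + l$, so it is free.
We have $M = \Coker \alpha$, and the ideal of maximal minors of $\alpha$ is $I = \Fitt(H^2(C_{S^{\perp}})^{\dagger}_{\fq})$.

By Proposition \ref{prop:minors}, the ideal $J = (L_1, \dots, L_n)$ is contained in $I$, and the first term of \eqref{eq:A} is isomorphic to $I/J$.
The required sequence is $0 \to I/J \to R/J \to R/I \to 0$.
\end{proof}

Theorem \ref{thm:A0} is the case $\VV = \Sigma_f$, $n = 2$, $\cS_1 = \cS$, $\cS_2 = \ol{\cS}$.
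Indeed, $H^2(C_{\Sigma_f}) = X_{\Sigma_f}$ and $H^2(C_{\emptyset})^{\dagger} = H^2_{\Iw}(K_{\Sigma}/K, \Z_p)^{\iota}$.
Condition (i) is clear, and (ii) holds because $\Z_p$ is a quotient of $Z_{S_p}$.

\subsection{Why condition (ii) is needed}\label{ss:example}

This subsection is not used elsewhere.
Condition (ii) is not listed in \cite[Theorem 5.3]{Kat1}, but it is the hypothesis of \cite[Proposition 5.8(1)]{Kat1}, on which the proof of that theorem relies.
It can fail only at the two primes of $\Lambda$ that contain the augmentation ideal.
We show that it cannot be omitted.

Take $E = \Q(\mu_5)$ and $p = 11$, so that $S_p = \{\fp_1, \ol{\fp}_1, \fp_2, \ol{\fp}_2\}$.
Let $K = \tilde{E}(\mu_p)$, $\Lambda = \RR$, and $\Sigma_f = \VV = S_p$, and use all four CM-types; thus $l = 2$.
As $K$ is a multiple $\Z_p$-extension of the CM-field $E(\mu_p)$, Assumption \ref{ass:tor} holds by \cite[Theorem 1.2.2]{HT} (see also \cite[Remark 4.2]{Kat1}).

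\begin{prop}\label{prop:example}
In this situation $\fq = \fa$ satisfies (i), but no exact sequence of the form \eqref{eq:A} exists.
\end{prop}

\begin{proof}
Condition (i) follows from Lemma \ref{lem:decomp}(2).
The ring $R = \RR_{\fa}$ is regular local of dimension three; let $\fm$ be its maximal ideal.
By Lemma \ref{lem:aug}, the last term of \eqref{eq:A} is zero.
So we must show that the first term $Y$ is not isomorphic to $R/J$, where $J = (L_1, \dots, L_4)$.

By Lemma \ref{lem:aug} and (F3), $(C_{\Sigma_f})_{\fa}$ is represented by $[R^3 \to R]$ in degrees $2, 3$, with cokernel $R/\fm$.
The Koszul complex shows that $M = (X_{S_p})_{\fa}$ is the cokernel of a map $R \to R^3$ whose entries generate $\fm$.
The properties of the maps $f_i$ in the proof of Theorem \ref{thm:A} did not depend on (ii).
So Proposition \ref{prop:minors} gives $J \subset \fm$ and $(\bigwedge^2 M)_{/\tor} \simeq \fm$.
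In particular, the minimal number of generators of $R/J$ is one.

Put $V = M/\fm M$, a $\Q_p$-vector space of dimension three.
Let $V_j \subset V$ be spanned by the images of $D_{\fp_j}$ and $D_{\ol{\fp}_j}$; then $\dim V_j \le 2$ by Lemma \ref{lem:twoterm}(2).
The surjection $\bigwedge^2 V \to \fm/\fm^2$ is bijective for dimension reasons, so
\[
Y/\fm Y \simeq \Big(\bigwedge\nolimits^2 V\Big) \big/ (V_1 \wedge V_2).
\]
Since $K/\Q$ is Galois, $\Gal(E/\Q)$ acts on $V = (X_{S_p})_G \otimes \Q_p$.
It permutes $S_p$ transitively, so $\dim V_1 = \dim V_2$.
If $V_1$ and $V_2$ are distinct planes, then $V_1 \wedge V_2 = \bigwedge^2 V$.
Otherwise $\dim (V_1 \wedge V_2) \le 1$.
In neither case does $Y/\fm Y$ have dimension one.
\end{proof}

\begin{rem}
This does not affect the deduction of \cite[Theorem 5.6]{BCG2} in \cite[\S 5.3]{Kat1}, where $\Lambda = \RR$ and $\fq$ has height two.
There (ii) can fail only if $d = 1$ and $\fq = \fa$.
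The Koszul argument then gives $M \simeq R$, and \eqref{eq:A} follows from Lemma \ref{lem:aug} and Proposition \ref{prop:minors} with $a = 0$.
\end{rem}

\section{The second main theorem}\label{sec:B}

We keep the notation of \S\ref{ss:types} and assume $l = 1$.
Then $\UU$ contains exactly one conjugate pair $T = \{\fp, \ol{\fp}\}$, and $\deg \fp = 1$.
So $n = 2$, and we may write $\TT_1 = \{\fp\}$ and $\TT_2 = \{\ol{\fp}\}$.
We have a partition
\[
\Sigma_f = A \sqcup T \sqcup B, \qquad
A = \ol{\UU^c} \cup (\VV \setminus S_p), \qquad
B = \UU^c \cup (\Sigma_f \setminus \VV).
\]
Note that $\UU^c = \emptyset$ if and only if $d = 1$.
Hence $A = \emptyset$ exactly when $d = 1$ and $\VV = S_p$.

\begin{thm}\label{thm:B}
Let $\psi$ be a character of $\Delta$.
Assume that $Z_v^{\omega\psi^{-1}} = 0$ for all $v \in \VV \setminus S_p$, and that $X_B^{\omega\psi^{-1}}$ is pseudo-null.
Put $W = \Z_p(1)^{\psi}$ if $A = \emptyset$, and $W = 0$ otherwise.
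Then there are modules $\cA$, $\cB$ and exact sequences
\begin{gather}
0 \to X_{\ol{\UU^c}}^{\psi} \to \cA \to (Z_B^0)^{\psi} \to 0, \qquad
0 \to X_B^{\omega\psi^{-1}} \to \cB \to (Z_{\ol{\UU^c}}^0)^{\omega\psi^{-1}} \to 0, \label{eq:AB}\\
W \to \cA \to \RR^{\psi}/(L_1, L_2) \to E^2(\cB)^{\dagger} \to 0. \label{eq:B}
\end{gather}
The image of $W$ in $\cA$ is finite.
\end{thm}

The cases $A = \emptyset$ and $A \ne \emptyset$ are parts (1) and (2) of \cite[Theorem 6.1]{Kat1}.
Theorem \ref{thm:B0} is the case $A = B = \emptyset$, summed over $\psi$.

\begin{proof}
Define
\[
\cA = \Ker\big(H^2(C_A) \xrightarrow{\res} Z_T\big)^{\psi}, \qquad
\cB = \Ker\big(H^2(C_B) \xrightarrow{\res} Z_T\big)^{\omega\psi^{-1}}.
\]
By \eqref{eq:H2}, the sequences \eqref{eq:AB} are exact with $A$ in place of $\ol{\UU^c}$.
For $v \in \VV \setminus S_p$ we have $Z_v^{\omega\psi^{-1}} = 0$, hence also $D_v^{\psi} = 0$ by Lemma \ref{lem:decomp}(1).
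In view of \eqref{eq:XD}, these primes may be removed from $A$, which proves \eqref{eq:AB}.
It follows that $\cB$ and $H^2(C_B)^{\omega\psi^{-1}}$ are pseudo-null.

From now on we work over $R = \RR^{\psi}$ and suppress the subscript $R$.
Put
\[
H = H^1(C_B)^{\dagger}, \qquad D_i = D_{\TT_i}^{\dagger}, \qquad M = H^2(C_{B \cup T})^{\dagger}.
\]
We shall apply Proposition \ref{prop:four} to these modules.

\smallskip
\emph{Step 1: the four-term sequence.}
The set $B \cup \TT_i$ is the complement of $\VV \setminus \cS_i^c$ in $\Sigma_f$.
By Lemma \ref{lem:L} and \eqref{eq:tri}, we have an exact sequence
\[
0 \to H \to D_i \to H^2(C_{B \cup \TT_i})^{\dagger} \to H^2(C_B)^{\dagger}
\]
in which $H^2(C_{B \cup \TT_i})^{\dagger}$ has Fitting ideal $(L_i)$.
The last term is pseudo-null, so condition (b) of Proposition \ref{prop:four} holds.
As $H \to D_i$ is injective, the triangle \eqref{eq:tri} for $B$ and $T$ gives $H^1(C_{B \cup T})^{\dagger} = 0$ and an exact sequence
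\[
0 \to H \to D_1 \oplus D_2 \to M \to \cB^{\dagger} \to 0.
\]

\smallskip
\emph{Step 2: local duality.}
By (F3), the dual of the truncation map $D_i[-1] \to C_{\TT_i}^{\loc, \dagger}$ gives a map $\epsilon_i \colon Z_{\TT_i} \to E^1(D_i)$.
We claim that $\epsilon_i$ is bijective and that condition (a) of Proposition \ref{prop:four} holds.
By Lemma \ref{lem:decomp}(2), both $Z_{\TT_i}$ and $Z_{\TT_i}^{\dagger}$ have projective dimension at most two, and one of them is zero.

If $Z_{\TT_i} = 0$, then $D_i \simeq R$ by Lemma \ref{lem:twoterm}(2), and both claims are clear.
If $Z_{\TT_i}^{\dagger} = 0$, the truncation map is a quasi-isomorphism.
Then $\epsilon_i$ is bijective and $D_i^* \simeq D_{\TT_i}$, which is free of rank one by Lemma \ref{lem:twoterm}(2).
The same lemma shows that $D_i$ is free of rank one in codimension one.
So a basis of $D_i^*$ is a pseudo-isomorphism $D_i \to R$.

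\smallskip
\emph{Step 3: global duality.}
By Step 1 and (F2), there is a triangle $M[-2] \to C_{B \cup T}^{\dagger} \to W[-3]$.
Applying $\DD$ and taking cohomology, we get an exact sequence
\[
E^2(W) \to H^2(C_A) \xrightarrow{\pi} E^1(M) \to E^3(W) \to H^3(C_A) \to E^2(M) \to E^4(W).
\]
If $W \ne 0$, then $d = 1$ and $G$ is the product of $\Z_p^2$ and a finite group.
So in all cases $E^2(W) \simeq W$, and $E^j(W) = 0$ for $j \ne 2$.
Also $H^3(C_A) = 0$.
Thus $E^2(M) = 0$, and $\pi$ is surjective with kernel the image of $W$.

Truncation in degrees $\le 2$ is natural with respect to $\partial \colon C_T^{\loc, \dagger}[-1] \to C_{B \cup T}^{\dagger}$.
By (F3), the square
\[
\xymatrix{
H^2(C_A) \ar[r]^-{\res} \ar[d]_{\pi} & Z_T \ar[d]^{\epsilon_1 \oplus \epsilon_2}_{\simeq} \\
E^1(M) \ar[r]^-{\rho} & E^1(D_1 \oplus D_2)
}
\]
therefore commutes up to sign.
Hence $W \to \cA \to \Ker \rho \to 0$ is exact, and $\Coker \rho \simeq \Coker(\res) \simeq H^3(C_{A \cup T})$.
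Proposition \ref{prop:four} now gives an exact sequence
\[
W \to \cA \to R/(L_1, L_2) \to E^2(\cB^{\dagger}) \to H^3(C_{A \cup T}).
\]

\smallskip
\emph{Step 4: the two ends.}
If the last term is nonzero, it is $\Z_p$, and we have $B = \emptyset$ and $d = 1$.
By Lemma \ref{lem:aug}, $\cB^{\dagger}$ then vanishes at $\fa$.
So does $E^2(\cB^{\dagger})$, which therefore has no nonzero map to $\Z_p$.
This proves \eqref{eq:B}.

If $W \ne 0$, then $A = \emptyset$ and $d = 1$, and the same lemma shows that the $\RR$-module $\cA^{\dagger}$ vanishes at $\fa$.
So $W = \Z_p^{\dagger}$ does not embed in $\cA$.
Its image is a proper quotient of $\Z_p(1)$, and is finite.
\end{proof}

\end{document}
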